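\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Fermionization, Symmetry and the Number of Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many fermionic modes are needed to write the symmetric local operators of a spin system as local, parity-even fermionic operators. Consider $N$ sites with $q$ states each, and let operators spread over a distance $\ell$. The number of modes in excess of $N\log_2 q$ then follows one of two laws. For a chain whose on-site symmetry group contains an involution, the excess per site can be made exponentially small in $\ell$. It cannot decay faster than exponentially unless $q$ is a power of two. In particular, the spin-$1$ XXZ chain has a fermionic form on $\lceil N\log_2 3\rceil$ modes with range of order $\log N$, and both are optimal. For all other chains, and for lattices of dimension $D\geq 2$ with any symmetry, the optimal excess per site is of order $\ell^{-D}$. The lower bounds hold for arbitrary isometric mappings, with or without constraints. The power-law bounds follow from an entropy inequality for Majorana operators.
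\end{abstract}

\noindent PACS numbers: 05.50.+q, 75.10.Jm, 71.10.Fd, 03.67.-a\\
Key words: Fermionization, Spin-chains, Locality, Entropy inequalities

\section{Introduction}

A spin model is most usefully rewritten with fermions when its interactions stay local and few unphysical states are added. The Jordan-Wigner transformation \cite{jw} achieves both for the spin-$\frac12$ XXZ chain. For other systems the two requirements compete.

Dargis and Maassarani \cite{dm} extended this transformation to any chain, using $\lceil\log_2q\rceil$ species of fermions for $q$ states per site. Their mapping has two costs. When $q$ is not a power of two the physical states fill an exponentially small part of the Fock space, a fraction $(3/4)^N$ for spin $1$. Non-local strings may also survive, as they do in the spin-$1$ and spin-$\frac32$ Hamiltonians of \cite{dm}. Other site-by-site mappings were given in \cite{gm,bo,dob,am}. It is well understood that a ${\mathbb Z}_2$ symmetry allows one to remove the strings \cite{am,kt}, but this leaves the first cost in place. Bilinear Majorana representations \cite{ts,ki,sr} are local on any lattice, and add a fixed number of unphysical modes per site.

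In higher dimensions, mappings to nearest-neighbor bilinears which preserve the number of degrees of freedom meet an obstruction \cite{con}. For the reverse problem, from fermions to qubits, there are no-go theorems \cite{gu} and constructions which trade qubits against locality \cite{os}. These results do not say how many modes a general local fermionization needs. We answer this question for every local dimension, on-site symmetry group and lattice dimension, apart from one lower bound specified in section \ref{gen}.

We first recall the Jordan-Wigner transformation, define a general fermionization and state the result. Chains with an involution come next, with the spin-$1$ and spin-$\frac32$ chains as first examples. There we adapt two ideas from the theory of data structures: the change of base of Dodis, P\v{a}tra\c{s}cu and Thorup \cite{dpt}, and the lower bound of Viola \cite{vi}. We then derive an entropy inequality, which is our main new tool, and apply it to chains without an involution and to higher-dimensional lattices. We end with some remarks on the scope of the bounds.

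\section{Fermionization}

All logarithms are to base two, except $\ln$. The letters $c$ and $C$ denote positive constants which depend only on $q$, on the symmetry group and on the lattice dimension.

\subsection{Jordan-Wigner transformation}\label{jws}

The Fock space $\CF_M$ of $M$ modes $a_1,\dots,a_M$ is identified with $(\bC^2)^{\otimes M}$ through the occupation numbers $n_i$, with
\begin{equation}
a_i=(-1)^{n_1+\cdots+n_{i-1}}\,\sigma_i^- .
\end{equation}
Each mode gives two Majorana operators, $a_i+a_i^\dagger$ and $i(a_i-a_i^\dagger)$. These are hermitian, square to one and mutually anticommute.

We need one property of this identification. An operator which acts on the factors $i,\dots,j$ and commutes with $(-1)^{n_i+\cdots+n_j}$ is an even polynomial in the fermions $i,\dots,j$. This is because the strings to the left of $i$ cancel in pairs.

\subsection{Generalization}\label{gen}

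Let $\Lambda=\{1,\dots,L\}^D$, with the maximum distance, and let $N=L^D$. The spin space is $\CH=(\bC^q)^{\otimes N}$ with $q\geq2$. The symmetry is a closed subgroup $G$ of $PU(q)$, possibly trivial, and $u_g$ is a unitary matrix representing $g\in G$. An operator is \emph{symmetric} if it commutes with every $u_g^{\otimes N}$.

A \emph{fermionization of range $\ell$} consists of $M$ modes, each attached to a site, and an isometry $V:\CH\to\CF_M$ with the following property. For every box $B\subset\Lambda$ and every hermitian symmetric operator $O$ on $B$, there is a hermitian even polynomial $\widehat O$ in the modes within distance $\ell$ of $B$ such that
\begin{equation}
\widehat O\,V=V\,O .\label{def}
\end{equation}
Nothing else is assumed. A site may carry any number of modes, and $\widehat O$ may have any degree. The physical subspace $V\CH$ may be defined by arbitrary, even non-local, constraints. The \emph{excess} is
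\begin{equation}
r=M-\log\dim\CH\geq0 ,
\end{equation}
so that the physical states fill a fraction $2^{-r}$ of the Fock space. Let $r_{\min}$ be the least excess of a fermionization of range $\ell$.

\medskip
\noindent{\bf Main result.} {\it There is a constant $\ell_0$ such that the following holds for $\ell_0\leq\ell\leq L$.

\noindent{\rm (a)} Let $D=1$ and let $G$ contain an involution, that is, an element of order two. Then
\begin{equation}
r_{\min}\leq 1+CN\,2^{-c\ell}.\label{a1}
\end{equation}
If $q$ is not a power of two, one also has
\begin{equation}
r_{\min}\geq cN\,2^{-C\ell}.\label{a2}
\end{equation}

\noindent{\rm (b)} Let $D=1$ and let $G$ contain no involution. Then
\begin{equation}
c\,\frac N\ell-C\leq r_{\min}\leq C\,\frac N\ell .\label{b}
\end{equation}

\noindent{\rm (c)} Let $D\geq2$. Then, for every $G$,
\begin{equation}
c\,\frac N{\ell^D}-C\log N\leq r_{\min}\leq C\,\frac N{\ell^D}.\label{c}
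\end{equation}
The lower bounds in {\rm (a)} and {\rm (c)} need {\rm (\ref{def})} only for the operators which exchange two neighboring spins.}
\medskip

If $q$ is a power of two and some involution of $G$ is traceless, then $r_{\min}=0$ in case (a), as we recall in section \ref{ex}. If $q$ is a power of two and none of the involutions is traceless, we prove (\ref{a1}) but no matching lower bound.

The upper bounds in (\ref{b}) and (\ref{c}) are elementary. Cut $\Lambda$ into $\lceil L/\ell\rceil^D$ boxes of side at most $\ell$. Embed the states of a box of $s$ sites in the even subspace of $\lceil s\log q\rceil+1$ modes placed in that box. Every spin operator then becomes even in each box separately, and $r\leq2\lceil L/\ell\rceil^D$.

Two consequences of (\ref{def}) will be used repeatedly. Let $X$ be built from modes which do not occur in $\widehat O$. Then $X$ commutes with $\widehat O$, and (\ref{def}) and its adjoint give
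\begin{equation}
[V^\dagger XV,\,O]=0 .\label{comm}
\end{equation}
Next, an exchange operator is symmetric and is not a scalar, so there is a mode within distance $\ell$ of every bond. Taking the bond at the center of a cube $R$ of side $4\ell+2$, we find a mode in $R$ at distance greater than $\ell$ from $\Lambda\setminus R$. We call such a mode \emph{deep} in $R$.

\section{Spin-chains with an involution}

Throughout this section $D=1$. We rescale the matrix $u$ of the involution so that $u^2=1$ and $u\neq\pm1$. Thus $t=|{\rm tr}\,u|\leq q-2$. We work in a basis of eigenvectors of $u$, and call a configuration of $k$ sites even or odd according to its eigenvalue under $u^{\otimes k}$.

\subsection{The spin-$\frac32$ and spin-$1$ XXZ chains}\label{ex}

For the spin-$S$ XXZ chain one may take $u=(-1)^{S-S^z}$. For $S=\frac32$, send the four states, in decreasing order of $S^z$, to the occupation numbers $00$, $10$, $11$, $01$. Then $u$ becomes the fermion parity of the site, and by section \ref{jws} the Hamiltonian has no strings. The same works whenever $q$ is a power of two and $t=0$, and gives $r=0$. This is the known graded mapping \cite{gm,am}. The strings of \cite{dm} come from an assignment of parities which the Hamiltonian does not conserve.

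For $S=1$ a site-by-site mapping needs two modes per site. Five sites, however, have $122$ even and $121$ odd states, and these fit into eight modes. Longer blocks do better, but only slowly. Indeed, if $q$ is not a power of two, Baker's theorem on linear forms in logarithms (\cite{ba}, Theorem 3.1) gives
\begin{equation}
|k\log q-k'|\geq k^{-C}\qquad\mbox{for all integers $k\geq2$ and $k'$.}\label{baker}
\end{equation}
Independently encoded blocks therefore give at best a power law. To obtain (\ref{a1}), neighboring blocks must share modes.

\subsection{The general chain}\label{constr}

We use the splitting of digits of \cite{dpt}, and add a step which makes it respect parity. Let $k=\lfloor\ell/4\rfloor$, and cut the chain into $n$ blocks of lengths $k\leq k_i<2k$. Each parity class of block $i$ contains at most
\begin{equation}
Q_i=\tfrac12\,(q^{k_i}+t^{k_i})
\end{equation}
configurations. We choose $\ell_0$ so that $Q_i\geq4$.

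Start from $B_0=1$. Given $B_{i-1}$, let $b_i$ be the least integer for which $z_i=2^{b_i}/B_{i-1}$ is at least $\sqrt{Q_i}$, and set
\begin{equation}
A_i=\lfloor z_i\rfloor ,\qquad B_i=\lceil Q_i/A_i\rceil .
\end{equation}
Then
\begin{equation}
A_iB_i\geq Q_i ,\qquad B_{i-1}A_i\leq2^{b_i}.\label{fit}
\end{equation}
Since $\sqrt{Q_i}\leq z_i<2\sqrt{Q_i}$, we also have
\begin{equation}
z_iB_i\leq\frac{z_i}{A_i}\,(Q_i+A_i)\leq Q_i\,\frac{1+2Q_i^{-1/2}}{1-Q_i^{-1/2}}\leq Q_i\,(1+6Q_i^{-1/2}).\label{loss}
\end{equation}

The isometry $V$ is the composition of two injections of basis states.

\begin{enumerate}
\item Label the configurations of block $i$ injectively by triples $(p_i,x_i,y_i)$, where $p_i\in\{0,1\}$ is the parity, $1\leq x_i\leq A_i$ and $1\leq y_i\leq B_i$. The first inequality in (\ref{fit}) allows this.

\item Write the pair $(y_{i-1},x_i)$, with $y_0=1$, as a word $w_i$ of $b_i$ bits. The second inequality in (\ref{fit}) allows this. Append $y_n$ to $w_n$, using $\lceil\log B_n\rceil$ bits. The occupation numbers of block $i$ are the bits of $w_i$ and one more bit, chosen so that the sum of all of them is $p_i$ modulo two.
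\end{enumerate}

Block $i$ receives $O(k)$ modes, which can be spread evenly over its sites.

Each step is a tensor product of isometries. If $W$ is the product of the factors which meet the support of an operator $O$, that step intertwines $O$ with $W(O\otimes1)W^\dagger$.

Let $O$ be hermitian, symmetric and supported on an interval which meets exactly the blocks $i,\dots,j$. After the first step it acts on the triples $i,\dots,j$ and conserves $p_i+\cdots+p_j$ modulo two. After the second it acts on the modes of the blocks $i,\dots,\min(j+1,n)$ and commutes with their total parity. By section \ref{jws} it is a hermitian even polynomial in these modes. The range is therefore at most $4k\leq\ell$.

It remains to count the modes. The product $\prod_iz_iB_i$ telescopes to $2^{b_1+\cdots+b_n}B_n$. Hence (\ref{loss}) gives
\begin{equation}
M=\Big\lceil\sum_i\log(2z_iB_i)\Big\rceil\leq\lceil N\log q+\epsilon\rceil ,\label{count}
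\end{equation}
where
\begin{equation}
\epsilon=\sum_i\log\Big[\big(1+(t/q)^{k_i}\big)\big(1+6Q_i^{-1/2}\big)\Big]\leq CN\,2^{-c\ell}.
\end{equation}
This proves (\ref{a1}).

\subsection{Optimality}

Suppose that $q$ is not a power of two. As in \cite{vi}, the obstruction is that a probability with an odd factor in its denominator cannot be matched by a few unbiased bits. We may assume $r\leq N$, so that $M\leq(1+\log q)N$.

Take the bonds $(x,x+1)$ with $x\equiv1$ modulo $2\ell+2$. Their number $n$ is at least $N/(4\ell+4)$, and their $\ell$-neighborhoods are disjoint. At least $n/2$ of these neighborhoods contain at most
\begin{equation}
w=\lfloor 2M/n\rfloor\leq8(\ell+1)(1+\log q)
\end{equation}
modes. For each such bond let $P_i$ be the exchange operator, and let $\Pi_i$ be the spectral projector of $\widehat P_i$ for the eigenvalue $1$. The $\Pi_i$ commute, and $\Pi_iV=\frac12V(1+P_i)$.

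Measure these projectors in two states. In the maximally mixed state of $\CF_M$ the outcomes are independent, with probabilities which are multiples of $2^{-w}$. In the maximally mixed state of $V\CH$ each $\Pi_i$ has probability $(q+1)/2q$. An odd prime factor of $q$ does not divide $(q+1)2^w$, so the two probabilities differ by at least $1/(q\,2^{w+1})$.

The relative entropy of the second state with respect to the first is exactly $r$. Relative entropy does not increase under measurement, and is superadditive when the reference distribution is a product. Pinsker's inequality then gives
\begin{equation}
r\geq\frac n2\cdot\frac{2}{q^2\,4^{w+1}} ,
\end{equation}
which is (\ref{a2}).

\subsection{General remarks}

Let $q$ not be a power of two. By (\ref{baker}) and (\ref{count}), a range $\ell=C\log N$ suffices to obtain
\begin{equation}
M=\lceil N\log q\rceil ,
\end{equation}
the least value allowed by the dimension of $\CH$. By (\ref{a2}), any bounded excess requires a range of order $\log N$. More than half of the Fock space is then physical.

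This applies to the spin-$1$ XXZ chain. It also applies to the XXC and multispecies Hubbard chains of \cite{dm}, whose Hamiltonian densities are invariant under a diagonal involution. For instance, the Hubbard model built from two three-state XX chains needs $\log9\approx3.17$ modes per site instead of four. Symmetric local conserved quantities become local fermionic operators, and they still commute on the physical subspace.

The constraints of section \ref{constr} are local. They state that each word $w_i$ and each triple $(p_i,x_i,y_i)$ is an allowed one, and each involves the occupation numbers of at most two adjacent blocks.

Periodic boundary conditions cost at most one more mode. A term joining the two ends is local, except for the usual factor of total parity in its odd-odd part. All our operators $\widehat O$ conserve this parity. It can therefore be copied into an additional mode at the first site and read from there.

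\section{An entropy inequality}

We now turn to the power-law lower bounds. A small excess forces each Majorana operator to be strongly correlated both with the variables on its left and with those on its right. Fermi statistics limits the sum of these two correlations.

\subsection{Entropies}

Let $\tau$ denote the normalized trace. A \emph{density} is a matrix $\omega\geq0$ with $\tau(\omega)=1$. We write
\begin{equation}
\vev X=\tau(\omega X),\qquad\Delta(\omega)=\tau(\omega\log\omega)\geq0 .
\end{equation}
Thus $\Delta$ is the maximal entropy minus the von Neumann entropy. The mutual information of two tensor factors is
\[
I(A:B)=\Delta(\omega_{AB})-\Delta(\omega_A)-\Delta(\omega_B).
\]
We use the following standard facts \cite{wa}.

\begin{enumerate}
\item[(i)] Averaging $\omega$ over $s$ unitary conjugations lowers $\Delta$ by an amount between $0$ and $\log s$. Tracing out a factor of dimension $d$ is such an average, with $s=d^2$.

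\item[(ii)] $I(A:B)$ does not increase under channels acting on $A$ or on $B$, and is at most $2\log\dim B$. If the marginal on $B_1B_2\cdots$ is a product, then $\sum_iI(A:B_i)\leq I(A:B_1B_2\cdots)$.

\item[(iii)] Pinsker's inequality: $\tau|\omega_{AB}-\omega_A\otimes\omega_B|\leq\sqrt{2\ln2\;I(A:B)}$.
\end{enumerate}

We also need the bound of the Jensen-Shannon divergence by the trace distance \cite{bh}. If $\sigma+\delta$ and $\sigma-\delta$ are densities, then
\begin{equation}
\tfrac12\Delta(\sigma+\delta)+\tfrac12\Delta(\sigma-\delta)-\Delta(\sigma)\leq\tau|\delta| .\label{js}
\end{equation}
Here is a short proof. By continuity we may take $\sigma\pm\delta$ invertible. Let $\rho_x=\sigma+x\delta$ and $f(x)=\tau(\rho_x\ln\rho_x)$. Then $f''(x)=\tau(\delta\,J(\delta))$, where
\[
J(X)=\int_0^\infty(\rho_x+s)^{-1}X(\rho_x+s)^{-1}ds
\]
is a positive map with $J(\rho_x)=1$. For $|x|<1$ one has $-\rho_x/(1-x)\leq\delta\leq\rho_x/(1+x)$, so the spectrum of $J(\delta)$ lies in an interval of length $2/(1-x^2)$. As $\tau(\delta)=0$, this gives $f''(x)\leq\tau|\delta|/(1-x^2)$. Integration against $\frac12(1-|x|)$ over $[-1,1]$ yields (\ref{js}).

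\subsection{The density attached to a fermionization}

Let $V:\CH\to\CF_M$ be any isometry, with excess $r$. Here $\CH$ is a tensor product of spaces which we call registers. Choose Majorana operators $\gamma_1,\dots,\gamma_n$ belonging to distinct modes, and let $\gamma_T$ be their ordered product over $T\subset\{1,\dots,n\}$. Define, on $\CF_M\otimes\CH$,
\begin{equation}
\omega=\sum_{|T|\ {\rm even}}\gamma_T^\dagger\otimes(V^\dagger\gamma_TV)^{\sf t},\label{omega}
\end{equation}
where ${\sf t}$ is transposition in a product basis. This is a density, and
\begin{equation}
n-r-1\leq\Delta(\omega)\leq n .\label{lower}
\end{equation}

To see this, apply $V\otimes1$ to the maximally entangled vector of $\CH\otimes\CH$. (Entropies of such states were used in \cite{rww} to study locality-preserving unitaries.) The resulting pure state has $\Delta=M+\log\dim\CH=2M-r$. Its density is given by (\ref{omega}), with the sum extended to all monomials in the $2M$ Majorana operators.

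Now average over the sign changes of the $2M-n$ Majorana operators not chosen, and over conjugation by the total parity. These are $2^{2M-n+1}$ unitary conjugations, and the result is $\omega$. Fact (i) gives the lower bound. Averaging further over the $2^n$ sign changes of the $\gamma_j$ gives the density $1$, and hence the upper bound.

The \emph{marginal} of $\omega$ on some of the $\gamma_j$ and some registers is obtained by deleting the terms which contain another $\gamma_j$, and tracing out the other registers. The marginal on registers alone is always $1$.

\subsection{Left and right correlations}\label{lr}

Let $\omega$ be the density (\ref{omega}), possibly with some registers traced out. Suppose that the remaining registers are arranged on a line which starts with $R_1$, ends with $R_n$, and contains $R_1,\dots,R_n$ in this order. Other registers may lie in between. Let $\omega_{\leq j}$ be the marginal on $\gamma_1,\dots,\gamma_j$ and the registers up to $R_j$, and put $\omega_{\leq0}=1$.

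Write $\omega_{\leq j}=\sigma+\delta$, where $\delta$ collects the terms containing $\gamma_j$. Then
\begin{equation}
\Delta(\sigma)-\Delta(\omega_{\leq j-1})=I_j ,
\end{equation}
the mutual information between the variables of $\omega_{\leq j-1}$ and the registers added at step $j$.

The densities $\sigma\pm\delta$ are unitarily conjugate, so (\ref{js}) gives $\Delta(\omega_{\leq j})-\Delta(\sigma)\leq\tau|\delta|$. With the convention ${\rm sign}\,0=0$, the matrix ${\rm sign}\,\delta$ is a real odd polynomial in $\delta$. It is therefore hermitian, has even fermion parity, and changes sign with $\gamma_j$. Hence
\begin{equation}
{\rm sign}\,\delta=i\gamma_j\Gamma_j ,\qquad\tau|\delta|=\vev{i\gamma_j\Gamma_j}.\label{sign}
\end{equation}
Here $\Gamma_j$ is hermitian, has \emph{odd} fermion parity and has norm at most one. It is built from $\gamma_1,\dots,\gamma_{j-1}$ and the registers up to $R_j$. Summing over $j$ we obtain
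\begin{equation}
\Delta(\omega)\leq\sum_j\big(\vev{i\gamma_j\Gamma_j}+I_j\big).
\end{equation}

The same argument, started from the right end, gives numbers $I'_j$ and odd operators $\Gamma'_j$. The latter are built from $\gamma_{j+1},\dots,\gamma_n$ and the registers from $R_j$ onward. The hermitian operator $i\gamma_j(\Gamma_j+\Gamma'_j)$ has square
\[
(\Gamma_j+\Gamma'_j)^2\leq2+\{\Gamma_j,\Gamma'_j\},
\]
as in the usual uncertainty relation for anticommuting observables \cite{ww}. Adding the two bounds on $\Delta(\omega)$ gives the inequality we were after:
\begin{equation}
2\Delta(\omega)\leq\sum_{j=1}^n\Big(\sqrt{2+\vev{\{\Gamma_j,\Gamma'_j\}}}+I_j+I'_j\Big).\label{master}
\end{equation}

The operators $\Gamma_j$ and $\Gamma'_j$ need not anticommute, since both act on $R_j$. Expand them as $\Gamma_j=\sum_a\xi_a\otimes a$ and $\Gamma'_j=\sum_b\xi'_b\otimes b$, with $a,b$ acting on $R_j$. The coefficients $\xi_a$ and $\xi'_b$ are odd and have no variable in common, so they anticommute. The partial trace over $R_j$ is therefore
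\begin{equation}
\tau_{R_j}\{\Gamma_j,\Gamma'_j\}=\sum_{a,b}\tau(ab)\,\{\xi_a,\xi'_b\}=0 .\label{ptr}
\end{equation}

\section{Spin-chains without an involution}

A compact Lie group of positive dimension contains a circle, and a finite group of even order contains an involution. In case (b) the group $G$ is thus finite, of odd order $m$. We treat $m=1$ first.

\subsection{No symmetry}

Cut the chain into $n=\lfloor N/(4\ell+2)\rfloor$ intervals $R_j$ of at least $4\ell+2$ sites, and take $\gamma_j$ from a deep mode of $R_j$. By (\ref{comm}), the operator $V^\dagger\gamma_TV$ acts only on $R_T=\bigcup_{j\in T}R_j$. The terms of $\omega$ without $\gamma_j$ thus act trivially on $R_j$.

It follows that $I_j=I'_j=0$, and (\ref{ptr}) gives $\vev{\{\Gamma_j,\Gamma'_j\}}=0$. From (\ref{lower}) and (\ref{master}) we obtain
\begin{equation}
r\geq\Big(1-\frac1{\sqrt2}\Big)n-1 .
\end{equation}

\subsection{Groups of odd order}

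With a symmetry, $V^\dagger\gamma_TV$ may contain strings of matrices $u_g$. We first arrange that different strings are orthogonal. Put
\begin{equation}
\eta=\frac12\Big(1-\cos\frac\pi{4m}\Big).
\end{equation}
Normalize $\det u_g=1$. If $q$ divides $k$, then $g\mapsto u_g^{\otimes k}$ is a linear representation. Since $|{\rm tr}\,u_g|<q$ for $g\neq1$, an irreducible representation of dimension $d$ occurs in it with multiplicity $(1+o(1))\,q^kd/m$ as $k\to\infty$. We may therefore fix $k$, depending only on $G$ and $q$, such that $(\bC^q)^{\otimes k}$ contains a subrepresentation
\begin{equation}
\bC[G]\otimes\bC^\mu ,\qquad m\mu\geq2^{-\eta}q^k .\label{reg}
\end{equation}
Here $G$ acts on the first factor by the regular representation $\lambda$, for which $\tau(\lambda(g))=0$ unless $g=1$.

Cut the chain into consecutive intervals $S_0,R_1,S_1,\dots,R_n,S_n$. Each $S_j$ has $k$ sites, each $R_j$ has at least $4\ell+2$ sites, and
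\begin{equation}
n=\Big\lfloor\frac{N-k}{4\ell+2+k}\Big\rfloor .
\end{equation}
We may assume $n\geq1$. Take $\gamma_j$ from a deep mode of $R_j$.

By (\ref{comm}), $V^\dagger\gamma_TV$ commutes with the symmetric operators on each maximal interval in the complement of $R_T$. By the double commutant theorem, it is a linear combination of products of an operator on $R_T$ with one string $u_g\otimes\cdots\otimes u_g$ on each of these intervals.

Restrict $V$ to the states in which every $S_j$ lies in the subspace (\ref{reg}). This raises the excess by at most $(n+1)\eta$. Form the density (\ref{omega}) for the restricted isometry. It acts trivially on the factors $\bC^\mu$, which we drop. We also trace out the factors $\bC[G]$ of $S_0$ and $S_n$, and call the result $\omega$ again. By (\ref{lower}) and fact (i),
\begin{equation}
\Delta(\omega)\geq n-r-(n+1)\eta-1-4\log m .\label{lowerG}
\end{equation}

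The last trace removes every term with a non-trivial string reaching an end of the chain. Let $U_j(g)$ be the complex conjugate of $u_g\otimes\cdots\otimes u_g$ on $R_j$. The conjugation accounts for the transposition in (\ref{omega}), after replacing $g$ by $g^{-1}$. Each remaining term of $\omega$ is a product of $\gamma_T^\dagger$, an operator on $R_T$, and one string
\begin{equation}
\lambda_i(g)\,U_{i+1}(g)\,\lambda_{i+1}(g)\cdots U_{i'-1}(g)\,\lambda_{i'-1}(g)\label{string}
\end{equation}
for each pair of consecutive elements $i<i'$ of $T$. Here $\lambda_i$ acts on $S_i$, and $g$ depends on the pair.

Terms with $T\subset\{1,\dots,j-1\}$ act trivially on $S_{j-1}$ and on everything to its right. Hence $I_j=0$, and likewise $I'_j=0$.

It remains to bound the anticommutators. Since $\Gamma_1=\Gamma'_n=0$, we fix $1<j<n$ and write $\Gamma=\Gamma_j$, $\Gamma'=\Gamma'_j$ and $U=U_j$. By (\ref{string}), the part of $\omega$ without $\gamma_j$ has the form
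\begin{equation}
\sum_{g\in G}\rho_g\;\lambda_{j-1}(g)^{-1}\,U(g)^{-1}\,\lambda_j(g)^{-1},\label{through}
\end{equation}
where $\rho_g$ acts trivially on $S_{j-1}$, $R_j$ and $S_j$.

Consider the vector space of operators
\begin{equation}
X=\sum_g\lambda_{j-1}(g)\,X_g ,
\end{equation}
where $X_g$ is odd and is built from $\gamma_1,\dots,\gamma_{j-1}$, the registers to the left of $S_{j-1}$, and $R_j$. This space contains $\Gamma$, because ${\rm sign}\,\delta$ in (\ref{sign}) is a polynomial in $\delta$. For the same reason $\Gamma'=\sum_g\lambda_j(g)\Gamma'_g$, with $\Gamma'_g$ acting trivially on $S_j$. Define a linear map of this space by
\begin{equation}
\theta(X)=\sum_g\lambda_{j-1}(g)\;U(g)X_gU(g)^{-1}.
\end{equation}
It has three properties.

First, $\theta^m=1$, since $U(g)^m$ is a scalar.

Second, $\theta$ preserves the seminorm
\begin{equation}
\|X\|_\omega^2=\vev{XX^\dagger}=\sum_g\tau(\omega_{\leq j-1}X_gX_g^\dagger).
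\end{equation}
Indeed $\omega_{\leq j-1}$ acts trivially on $S_{j-1}$, which gives the second equality. It also acts trivially on $R_j$, so it commutes with $U(g)$.

Third,
\begin{equation}
\vev{\Gamma'X}=-\vev{\theta(X)\,\Gamma'}.\label{twist}
\end{equation}
To check this, insert (\ref{through}) and take the traces over $S_{j-1}$ and $S_j$. One finds
\begin{align*}
\vev{\Gamma'X}&=\sum_g\tau\big(\rho_gU(g)^{-1}\Gamma'_gX_g\big),\\
\vev{\theta(X)\Gamma'}&=\sum_g\tau\big(\rho_gX_gU(g)^{-1}\Gamma'_g\big).
\end{align*}
Take a term $\xi\otimes a$ of $X_g$ and a term $\xi'\otimes b$ of $\Gamma'_g$, with $a,b$ acting on $R_j$. They contribute $\tau(\rho_g\xi'\xi)\,\tau(U(g)^{-1}ba)$ to the first sum and $\tau(\rho_g\xi\xi')\,\tau(aU(g)^{-1}b)$ to the second. These are opposite, because $\xi$ and $\xi'$ anticommute.

By the first two properties, $\theta$ induces a unitary operator on the quotient by the null vectors, and its eigenvalues are $m$-th roots of unity. \emph{As $m$ is odd}, they all lie within distance $2\cos(\pi/2m)$ of $1$. Equation (\ref{twist}) and the Cauchy-Schwarz inequality give
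\begin{equation}
\vev{\{\Gamma,\Gamma'\}}=\vev{(\Gamma-\theta(\Gamma))\,\Gamma'}\leq\|\Gamma-\theta(\Gamma)\|_\omega\leq2\cos\frac\pi{2m}.
\end{equation}
Inequality (\ref{master}) becomes $\Delta(\omega)\leq n\cos(\pi/4m)=(1-2\eta)n$. Together with (\ref{lowerG}) this yields
\begin{equation}
r\geq\eta\,n-2-4\log m ,
\end{equation}
and completes the proof of (\ref{b}).

The map $\theta$ plays the role of the topological spin in the quantum double of $G$; see \cite{jo} for the relation between such doubles and symmetric chains. For even $m$ it can have the eigenvalue $-1$, and the argument gives no bound.

\subsection{The three-state clock chain}

Let $X$ and $Z$ be the $3\times3$ shift and clock matrices. The chiral clock Hamiltonian is a sum of the terms
\begin{equation}
e^{i\phi}X_x+{\rm h.c.},\qquad e^{i\phi'}Z_xZ_{x+1}^\dagger+{\rm h.c.}
\end{equation}
If $\phi$ and $\phi'$ are not multiples of $\pi/3$, each term has three distinct eigenvalues. The terms inside an interval then generate the $X_x$ and the $Z_xZ^\dagger_{x+1}$, and hence all ${\mathbb Z}_3$-symmetric operators on that interval. Any mapping which represents each term within distance $\ell$ thus has an excess per site of order at least $1/\ell$, for long chains.

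At the Potts point $\phi=\phi'=0$, charge conjugation becomes a symmetry. The excess per site can then be made exponentially small.

\section{Higher-dimensional lattices}

Let $D\geq2$, and assume (\ref{def}) only for nearest-neighbor exchange operators. For $q=2$ these are, up to constants, the terms of the isotropic Heisenberg Hamiltonian.

Place in $\Lambda$
\begin{equation}
n=\Big\lfloor\frac L{11(4\ell+2)}\Big\rfloor^D
\end{equation}
disjoint cubes of side $11(4\ell+2)$. We may assume $n\geq1$. Let $R_j$ be the central cube of side $4\ell+2$ in the $j$-th one, and take $\gamma_j$ from a deep mode of $R_j$. The set $R_0$ of all remaining sites has at least $120\,n|R_1|$ elements.

Since $D\geq2$, the complement of $R_T$ is connected. By (\ref{comm}), $V^\dagger\gamma_TV$ commutes with all permutations of the sites of this complement, and so does its transpose. Let $\omega$ be the density (\ref{omega}), and let $\omega^0$ be its marginal with $R_0$ traced out.

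We first compare these two densities. The Schur-Weyl decomposition of the space of $R_0$ is $\bigoplus_\nu E_\nu\otimes E'_\nu$, with the permutations acting irreducibly on $E'_\nu$. The density $\omega$ is block diagonal in $\nu$ and acts trivially on each $E'_\nu$. Discarding the factors $E'_\nu$ can therefore be undone by a channel, and does not change any mutual information with $R_0$. What remains has dimension
\[
\sum_\nu\dim E_\nu\leq\sum_\nu(\dim E_\nu)^2=\binom{|R_0|+q^2-1}{q^2-1}\leq(N+1)^{q^2}.
\]
Fact (ii) gives
\begin{equation}
\Delta(\omega)-\Delta(\omega^0)=I(R_0:\mbox{rest})\leq2q^2\log(N+1).\label{res}
\end{equation}

Next, let $F_j$ consist of the $\gamma_i$ and $R_i$ with $1\leq i\leq n$ and $i\neq j$. The terms of $\omega$ without $\gamma_j$ commute with all permutations of $R_0\cup R_j$. Every set of $|R_j|$ sites of $R_0$ thus has the same mutual information with $F_j$ as $R_j$ has. We can choose $100n$ disjoint sets of this kind, and their joint marginal is a product. By fact (ii) and (\ref{lower}),
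\begin{equation}
100\,n\;I(F_j:R_j)\leq I(F_j:R_0)\leq\Delta(\omega)\leq n .\label{small}
\end{equation}

Now apply (\ref{master}) to $\omega^0$, with the registers in the order $R_1,\dots,R_n$. By (\ref{small}) and monotonicity, $I_j$ and $I'_j$ are at most $1/100$.

The anticommutator $\{\Gamma_j,\Gamma'_j\}$ involves only $F_j$ and $R_j$, and has norm at most two. By (\ref{ptr}) its expectation vanishes in the product of the marginals on $F_j$ and $R_j$. Fact (iii) then gives
\begin{equation}
\vev{\{\Gamma_j,\Gamma'_j\}}\leq2\sqrt{\frac{2\ln2}{100}}<\frac14 .
\end{equation}
Hence $\Delta(\omega^0)\leq(\frac34+\frac1{100})\,n$. With (\ref{lower}) and (\ref{res}) we conclude that
\begin{equation}
r\geq\frac6{25}\,n-2q^2\log(N+1)-1 .
\end{equation}
This proves (\ref{c}), and with it the main result.

\section{Conclusion}

We have found how the number of modes of a local fermionization depends on its range. Exponentially small excess per site is possible exactly for chains whose symmetry group contains an involution. For such chains the extensive unphysical sector of site-by-site mappings can be removed at logarithmic range. In every other case, spending about one mode on the parity of each block of side $\ell$ is optimal up to a constant factor. Neither constraints nor operators of high degree improve on it.

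The bounds concern exact mappings which represent each local term separately. In one dimension, (\ref{b}) applies to models whose terms generate the symmetric operators on intervals. In higher dimensions, (\ref{c}) applies as soon as the terms locally generate the exchange operators. Models with smaller algebras of terms, such as the honeycomb model \cite{ki}, are not covered.

Two questions remain open. We have not determined the optimal constants. We also do not know which chains admit zero excess per site at finite range when $q$ is a power of two and none of the involutions is traceless.

\end{document}
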